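# Exact scaling of steady-state susceptibilities at dissipative phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the steady-state fidelity susceptibility $\chi_F$ and trace distance susceptibility $\chi_T$ behave at the transitions of two-photon driven Kerr systems. For any number of modes, they are given by the variance and the mean absolute deviation of the photon number, up to explicit shot-noise terms. For one oscillator with nonlinearity $U\to0$, the peak of $\chi_F$ grows as $U^{-1}$, $U^{-4/3}$ or $U^{-2}$ at negative, zero or positive detuning. We obtain the amplitude and scaling function in each case. On resonance the scaling function is $\partial_s^2\ln(\mathrm{Ai}^2+\mathrm{Bi}^2)$, and the peak approaches the critical point as $U^{2/3}$. For $N$-site lattices with a global interaction in three or more dimensions, we prove that $\chi_F=O(N)$ across a line of continuous transitions, while $\chi_F\propto N^{4/3}$ at a tuned detuning. We also show that the largest $\chi_F$ of the dissipative XYZ model is at least extensive.

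## I. INTRODUCTION

The steady state of an open quantum system can become nonanalytic in a control parameter in the thermodynamic limit. Such a transition can be sought without an order parameter, by measuring the distance between neighboring steady states. For quadratic fermionic models, this approach was developed by Banchi, Giorda and Zanardi [1].

Li, Li and Jin [2] applied it numerically to two interacting models. For the dissipative XYZ model on up to twelve spins, they fitted $\chi_F^{\max}\sim L^{1.757}$. For a resonantly driven Kerr oscillator with loss rate $\gamma$, they observed growing peaks of $\chi_F$ and $\chi_T$. A linear extrapolation in $U$ gave the critical drive $1.04\gamma$.

The steady state of the oscillator is known exactly [3,4], as is that of its multimode version with a global interaction [5]. Zhang and Baranger [6] used a Langevin equation to find the $U^{-2/3}$ scaling of the critical photon number. The quantum Fisher information $4\chi_F$ is harder to obtain, because it depends on the eigenvectors of a mixed, non-Gaussian state. Analytic expressions are available in the Gaussian approximation [7,8], which fails at the peak. There Di Candia *et al.* [7] fitted a $1/U$ law with coefficient $0.55$ for frequency estimation. Enhanced sensing near this transition has been observed experimentally [9], and the information in the emitted field has been studied by numerical finite-size scaling [10]. To our knowledge, the steady-state susceptibilities have not been derived inside the critical region.

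In this paper we derive them. The main tool is a two-sided bound that reduces both susceptibilities to photon statistics. It is a nonequilibrium counterpart of the relation between thermal fidelity susceptibility and specific heat [11]. For one oscillator with detuning $\Delta$ it leads to the following laws.

| Detuning | $\max\chi_F$ | $\max\chi_T$ | Offset of the $\chi_F$ peak from the transition |
|---|---|---|---|
| $\Delta<0$ | $U^{-1}$ | $U^{-1/2}$ | $O(U^{1/2})$ |
| $\Delta=0$ | $U^{-4/3}$ | $U^{-2/3}$ | $U^{2/3}$ |
| $\Delta>0$ | $U^{-2}$ | $U^{-1}$ | $O(U)$ |

The results account for both fitted numbers, $1.04$ and $0.55$, and extend to lattices. All decimal values below were obtained by summing power series by hand.

Section II sets up the framework and proves the bound. Section III treats the XYZ model, the Kerr oscillator and Kerr lattices in turn. Section IV is a summary.

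## II. THEORETICAL FRAMEWORK

We consider master equations

$$\dot\rho=-i[H,\rho]+\gamma\sum_j\Big(c_j\rho c_j^\dagger-\tfrac12\{c_j^\dagger c_j,\rho\}\Big),$$

and from now on $\rho$ denotes the steady state. Following Ref. [2], the Uhlmann fidelity between steady states at parameters $p$ and $p+\delta$ is written $1-\chi_F\delta^2/2+o(\delta^2)$. Away from changes of rank [12], and with $\rho=\sum_jr_j|j\rangle\langle j|$,

$$\chi_F=\frac12\sum_{j,k}\frac{|\langle j|\partial\rho|k\rangle|^2}{r_j+r_k}=\sup_{X=X^\dagger}\big[\mathrm{Tr}X\partial\rho-\mathrm{Tr}\rho X^2\big],\qquad \chi_T=\tfrac12\|\partial\rho\|_1 .\tag{1}$$

We use Eq. (1) for the bosonic models. It shows that $\sqrt{\chi_F}$ is a seminorm in $\partial\rho$. Taking $X\propto\mathrm{sgn}(\partial\rho)$ gives $\chi_T\le\sqrt{\chi_F}$. We also need the standard purification bound [13]: if $\rho=\mathrm{Tr}_b|\Psi\rangle\langle\Psi|$, then

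$$\partial\rho=\mathrm{Tr}_b\big(|\Psi'\rangle\langle\Psi|+\text{h.c.}\big)\quad\Longrightarrow\quad\chi_F\le\|\Psi'\|^2 .\tag{2}$$

It follows from $2\,\mathrm{Re}\langle\Psi|X|\Psi'\rangle\le\|X\Psi\|^2+\|\Psi'\|^2$.

The bosonic models have $N$ modes, jump operators $c_j=a_j$, total photon number $\hat n$, and

$$H=-\Delta\hat n+\frac U2\hat n(\hat n-1)+\frac G4\sum_{i,j}\Lambda_{ij}\big(a_i^\dagger a_j^\dagger+a_ia_j\big).\tag{3}$$

Here $U,G>0$, and $\Lambda$ is real symmetric with eigenvalues $\lambda_k$. The oscillator of Ref. [2] is the case $N=1$, $\Lambda=1$. The control parameter is $G$ unless stated otherwise.

We recall the exact solution of Ref. [5], which rests on the quantum absorber construction [4]. Let $a_k$ be the real eigenmodes of $\Lambda$, and introduce copies $b_k$. Put $\alpha_k=(a_k+b_k)/\sqrt2$, $\beta_k=(a_k-b_k)/\sqrt2$ and $\hat m=(\hat n_a+\hat n_b)/2$. Define the normalized vector

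$$|\Psi\rangle=\sum_{m\ge0}\frac{C_m}{m!}\Big(\frac12\sum_k\lambda_k\alpha_k^{\dagger2}\Big)^m|0\rangle,\qquad \frac{C_{m+1}}{C_m}=\frac{-G/2}{U(m+\frac12)-\Delta-i\gamma/2}.\tag{4}$$

The series converges faster than exponentially, and $\beta_k\Psi=0$. With $H_{\rm eff}=H-i\gamma\hat n/2$, the recursion gives

$$(H^a_{\rm eff}-H^b_{\rm eff})\Psi=\sum_k\beta_k^\dagger\Big\{\alpha_k\big[U(\hat m-\tfrac12)-\Delta-\tfrac{i\gamma}2\big]+\tfrac G2\lambda_k\alpha_k^\dagger\Big\}\Psi=0 .$$

Since also $a_k\Psi=b_k\Psi$, the Liouvillian acting on $|\Psi\rangle\langle\Psi|$ can be moved from the $a$ modes to the $b$ modes. There the partial trace annihilates it. Thus $\rho=\mathrm{Tr}_b|\Psi\rangle\langle\Psi|$ is stationary, and this is the steady state we study.

Let $X_k$ be the number of pairs in mode $\alpha_k$, and $m=\sum_kX_k$. Their joint law in $\Psi$ is

$$\mathsf P(\{X_k\})\propto e^{\Phi(m)}\prod_kw_{X_k}\lambda_k^{2X_k},\qquad w_x=4^{-x}\binom{2x}{x},\tag{5}$$

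$$\Phi(m)=\sum_{j=0}^{m-1}\varphi(j+\tfrac12),\qquad \varphi(t)=\ln\frac{G^2}{\gamma^2+4(Ut-\Delta)^2}.$$

We will use $\frac12(1+x)^{-1/2}\le w_x\le(1+x)^{-1/2}$ and $w_x\sim(\pi x)^{-1/2}$. The error of the midpoint rule is at most $\frac18\int|\varphi''|$, so for all $m$

$$\Big|\Phi(m)-\int_0^m\varphi(t)\,dt\Big|\le U/\gamma.\tag{6}$$

**Theorem 1.** *Let $n$ be the photon number in $\rho$, with mean $\bar n$. For every $N$, $\Lambda$ and all parameter values,*

$$\mathrm{Var}\,n-\bar n\le G^2\chi_F\le\mathrm{Var}\,n-\frac{\bar n}2,\qquad \Big|G\chi_T-\mathbb E|n-\bar n|\Big|\le\sqrt{\bar n/2}.\tag{7}$$

*Moreover $\mathbb Em=\bar n$, and*

$$\mathrm{Var}\,m-\frac{\bar n}{2}\le G^2\chi_F\le\mathrm{Var}\,m,\qquad\Big|G\chi_T-\mathbb E|m-\bar n|\Big|\le\sqrt{2\bar n}.\tag{8}$$

*Proof.* Set $\hat d=(\hat n_a-\hat n_b)/2$, so that $\hat n_a=\hat m+\hat d$ and $\hat n_b=\hat m-\hat d$. The vector $\hat d\,\Psi=\frac12\sum_k\beta_k^\dagger\alpha_k\Psi$ contains one $\beta$ photon. It is therefore orthogonal to $f(\hat m)\Psi$ for every $f$, and its squared norm is $\mathbb Em/2$. Hence

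$$\bar n=\mathbb Em,\qquad \mathrm{Cov}(n,m)=\mathrm{Var}\,m,\qquad \mathrm{Var}\,n=\mathrm{Var}\,m+\bar n/2 .$$

Because $C_m\propto G^m$, we have $G\,\partial_G\Psi=(\hat m-\bar n)\Psi$. Equation (2) then gives $G^2\chi_F\le\mathrm{Var}\,m$. For the lower bound, take $X=c(\hat n_a-\bar n)$ in Eq. (1) and optimize over $c$:

$$G^2\chi_F\ge\frac{(\mathrm{Var}\,m)^2}{\mathrm{Var}\,m+\bar n/2}\ge\mathrm{Var}\,m-\frac{\bar n}2 .$$

For the trace distance, $G\chi_T=\sup_X\mathrm{Re}\langle\Psi|X(\hat m-\bar n)|\Psi\rangle$, where $X$ is Hermitian, acts on the $a$ modes and has $\|X\|\le1$.

For an upper bound, write $\hat m=\hat n_b+\hat d$. Since $X$ commutes with $\hat n_b$, which has the same law as $n$, the supremum is at most $\mathbb E|n-\bar n|+\|\hat d\,\Psi\|$. For a lower bound, write $\hat m=\hat n_a-\hat d$ and take $X=\mathrm{sgn}(\hat n_a-\bar n)$. This gives at least $\mathbb E|n-\bar n|-\|\hat d\,\Psi\|$. Finally, $\mathbb E|n-m|\le\sqrt{\bar n/2}$ gives the last inequality in Eq. (8). ∎

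Both lower bounds use only functions of $\hat n$. Photon counting therefore attains both susceptibilities to leading order whenever $\mathrm{Var}\,n\gg\bar n$ and $\mathbb E|n-\bar n|\gg\sqrt{\bar n}$.

The factor $w_x$ in Eq. (5) is log-convex, which obstructs the usual concentration arguments. We handle it with a discrete version of a familiar small-ball estimate.

**Lemma 2.** *Let $\mathsf Q$ be a log-concave law on $\{0,1,\dots\}$ with mode $x_0$.*

*(i) If $\mathsf Q(x_0\pm h)\le\mathsf Q(x_0)/2$ for an integer $h\ge1$, then $\mathbb E_{\mathsf Q}|x-x_0|^k\le C_kh^k$.*

*(ii) $\mathbb E_{\mathsf Q}w_x^{3/2}\le C\,(\mathbb E_{\mathsf Q}w_x)^{3/2}$ with an absolute constant $C$.*

*Proof.* (i) By log-concavity, on either side of $x_0$ each block of $h$ integers has at most half the mass of the preceding block.

(ii) Let $\mu$ be the mean. We claim that $\mathsf Q(x)\le C/(1+\mu)$ for $x\le\mu/2$. If $x_0\ge3\mu/4$, this holds because $\mathsf Q$ is nondecreasing on $[x,x_0]$. Otherwise, normalization shows that (i) applies with $h=\lceil2/\mathsf Q(x_0)\rceil$. Then $\mu/4\le\mu-x_0\le C/\mathsf Q(x_0)$, and the claim follows again.

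Summing over $x$ gives $\mathbb E_{\mathsf Q}(1+x)^{-3/4}\le C(1+\mu)^{-3/4}$. Jensen's inequality gives $\mathbb E_{\mathsf Q}(1+x)^{-1/2}\ge(1+\mu)^{-1/2}$. ∎

Suppose now that $\mathsf Q$ is a joint law whose $x$ marginal is log-concave, and $\mathsf P\propto w_x\mathsf Q$. Hölder's inequality and Lemma 2(ii) give, for any random variable $f$,

$$\mathbb E_{\mathsf P}|f|\le C\big(\mathbb E_{\mathsf Q}|f|^3\big)^{1/3}.\tag{9}$$

## III. RESULTS

### A. The dissipative spin-1/2 XYZ model

Consider $H=\sum_{\langle j,l\rangle}\sum_{\mu=x,y,z}J_\mu\sigma_j^\mu\sigma_l^\mu$ with $c_j=\sigma_j^-$, on a periodic square lattice of $N=L^2$ sites, $L\ge5$. The control parameter is $J_y$. Theorem 1 does not cover this model, but one point can be treated exactly.

At $J_y=J_x$ the Hamiltonian $H_0$ conserves the number of up spins. The unique steady state is then the all-down state $|{\Downarrow}\rangle$, with energy $E_0$. The rank changes at this point, so we work directly with the fidelity. Let $|v\rangle=\sum_{\langle j,l\rangle}\sigma^+_j\sigma^+_l|{\Downarrow}\rangle$.

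**Proposition 3.** *At $J_y=J_x$,*

$$\chi_F=3\,\langle v|\big[(H_0-E_0)^2+\gamma^2\big]^{-1}|v\rangle\ \ge\ \frac{6N}{\gamma^2+80J_x^2+144J_z^2}.$$

*Proof.* The zero eigenvalue of the Liouvillian is simple, so $\rho$ is analytic in $\delta=J_y-J_x$. The perturbation maps $|{\Downarrow}\rangle$ to $-|v\rangle$. The first-order correction to $\rho$ is therefore $|\tilde v\rangle\langle{\Downarrow}|+\text{h.c.}$, where $|\tilde v\rangle=(H_0-E_0-i\gamma)^{-1}|v\rangle$.

Let $\delta^2P_k$ be the second-order population of the sector with $k\ge1$ up spins. Tracing the second-order equation over this sector gives

$$\gamma kP_k-\gamma(k+1)P_{k+1}=2\gamma\|\tilde v\|^2\,\delta_{k,2}.$$

Hence $P_k=0$ for $k\ge3$, $P_2=\|\tilde v\|^2$ and $P_1=2P_2$. The fidelity is $\langle{\Downarrow}|\rho|{\Downarrow}\rangle^{1/2}=1-\frac32\|\tilde v\|^2\delta^2+O(\delta^3)$, which proves the equality.

Next, $\|v\|^2=2N$. The vector $(H_0-E_0)v$ has amplitudes $-12J_z$, $4J_x$ and $8J_x$ on pairs of up spins at separations $(1,0)$, $(2,0)$ and $(1,1)$. There are $2N$ pairs of each type. Jensen's inequality for the spectral measure of $v$ gives the bound. ∎

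The maximum of $\chi_F$ over any range containing $J_y=J_x$ thus grows at least as $L^2$. A peak that kept the fitted growth $L^{1.757}$ of Ref. [2] would eventually fall below the value at this point.

### B. The driven-dissipative Kerr model

Take $N=1$ and $\Lambda=1$, so that $\mathsf P(m)\propto w_me^{\Phi(m)}$. We fix $\gamma$ and $\Delta$ and let $U\to0$. The drive ranges over a compact interval $I\subset(0,\infty)$ with the transition in its interior.

Let $V_2(s)$ and $A_2(s)$ be the variance and mean absolute deviation of the density proportional to $y^{-1/2}e^{sy-y^2}$ on $y>0$. Define $V_3$ and $A_3$ in the same way from $y^{-1/2}e^{sy-y^3/12}$. The identity [14]

$$Z(s):=\mathrm{Ai}^2(s)+\mathrm{Bi}^2(s)=\pi^{-3/2}\int_0^\infty y^{-1/2}e^{sy-y^3/12}\,dy$$

shows that $V_3=(\ln Z)''$.

**Theorem 4.**

*(a) Let $\Delta=0$, $M=(\gamma/4U)^{2/3}$ and $G=\gamma e^{s/2M}$. Uniformly on $I$,*

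$$\frac{\gamma^2\chi_F}{M^2}-V_3(s)\to0,\qquad\frac{\gamma\chi_T}{M}-A_3(s)\to0 .$$

*The function $V_3$ has a unique maximum, at a point $s_*>3/4$. The maximum of $\chi_F$ and its position satisfy*

$$\chi_F^{\max}\sim\frac{V_3(s_*)}{\gamma^2}\Big(\frac{\gamma}{4U}\Big)^{4/3},\qquad G_{\rm peak}-\gamma\sim\frac{\gamma s_*}{2}\Big(\frac{4U}{\gamma}\Big)^{2/3}.\tag{10}$$

*The maximum of $\chi_T$ is asymptotic to $(M/\gamma)\max A_3$ and is attained at $\gamma+O(U^{2/3})$.*

*(b) Let $\Delta<0$, $G_c=\sqrt{\gamma^2+4\Delta^2}$, $M=G_c/(2\sqrt{|\Delta|U})$ and $G=G_ce^{s/2M}$. Locally uniformly in $s$,*

$$G_c^2\chi_F/M^2\to V_2(s),\qquad G_c\chi_T/M\to A_2(s).$$

*The maximum $v_*$ of $V_2$ is attained and exceeds $1/2$. We have $\chi_F^{\max}\sim v_*/(4|\Delta|U)$ and $G_{\rm peak}=G_c+O(U^{1/2})$, while $\chi_T^{\max}$ is of order $U^{-1/2}$.*

*(c) Let $\Delta>0$, and define*

$$S_G(r)=\int_0^r\ln\frac{G^2}{\gamma^2+4(t-\Delta)^2}\,dt,\qquad r_+(G)=\Delta+\tfrac12\sqrt{G^2-\gamma^2}.$$

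*The equation $S_G(r_+(G))=0$ has a unique root $G_1>\gamma$. Put $r_1=r_+(G_1)$ and $G=G_1e^{sU/2r_1}$. Locally uniformly in $s$,*

$$\chi_F\sim\frac{r_1^2\,\theta(1-\theta)}{G_1^2U^2},\qquad\chi_T\sim\frac{2r_1\theta(1-\theta)}{G_1U},\qquad\theta=\frac{Be^s}{1+Be^s},$$

*with $B$ given in Eq. (14). The maxima over $I$ are asymptotically those at $\theta=1/2$.*

*Proof.* In Steps 1 and 2 we assume $\Delta\le0$ and write $G_c=\sqrt{\gamma^2+4\Delta^2}$ in both cases.

*Step 1: the critical window.* Put $m=My$. By Eq. (6), $\Phi(m)=sy-I_M(y)+O(U)$, where

$$I_M(y)=\int_0^yM\ln\Big(1+\frac{t^2}{4M}\Big)dt\qquad(\Delta=0),\tag{11}$$

$$I_M(y)=\int_0^yM\ln\Big(1+\frac{2t}M+\frac{Ut^2}{|\Delta|}\Big)dt\qquad(\Delta<0).$$

These functions converge to $y^3/12$ and $y^2$. For $M\ge1$ they are bounded below by a fixed superlinear function, since $M\ln(1+c/M)$ increases with $M$.

The estimates on $w_m$ and dominated convergence show that $m/M$ converges to the stated density, with all moments, locally uniformly in $s$. In particular $\bar n=O(M)$. The errors in Eq. (8) are then negligible, and the local limits in (a) and (b) follow.

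*Step 2: outside the window.* For $G<G_c$, the sequence $e^{\Phi(m)}(G_c/G)^{2m}$ is decreasing. So $m$ is stochastically dominated by the negative binomial law with weights $w_m(G/G_c)^{2m}$. That law has second moment $\nu/2+3\nu^2/4$, where $\nu=G^2/(G_c^2-G^2)$. Therefore

$$\chi_F\le C(1+M^2/s^2)\qquad(s<0).\tag{12}$$

Now take any sequence with $U\to0$, $G\in I$ and $s\to+\infty$. Put

$$r=\tfrac12\sqrt{G^2-\gamma^2},\qquad m_0=\frac{r+\Delta}{U},\qquad\sigma^2=\frac{G^2}{8Ur}.$$

The function $\varphi$ is decreasing, with $\varphi(m_0)=0$ and $\varphi'(m_0)=-\sigma^{-2}$. We have $\sigma\to\infty$. Also $m_0/\sigma\to\infty$, because $m_0^2/\sigma^2\ge cs^{3/2}$ for $\Delta=0$ and $m_0^2/\sigma^2\ge cs^2$ for $\Delta<0$. Since $Um_0\le r$, it follows that $\sigma^2\varphi'(t)\to-1$ uniformly for $t-m_0=O(\sigma)$.

Under the log-concave law $\mathsf Q\propto e^\Phi$, the variable $(m-m_0)/\sigma$ therefore converges to a standard Gaussian. Lemma 2(i) gives convergence of all moments.

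The density $d\mathsf P/d\mathsf Q$ has mean one and is bounded in $L^{3/2}(\mathsf Q)$ by Lemma 2(ii). It is proportional to $w_m/w_{\lfloor m_0\rfloor}$, which tends to 1 in probability. By uniform integrability, $d\mathsf P/d\mathsf Q$ itself tends to 1 in probability. Hölder's inequality then gives $\mathrm{Var}\,m\sim\sigma^2$, and so

$$\chi_F\le\frac{1+o(1)}{4U\sqrt{G^2-\gamma^2}}.\tag{13}$$

For $\Delta=0$, the right side is at most $(1+o(1))M^2/(\gamma^2\sqrt s)$. Letting $|s|$ grow slowly in Step 1 shows that $V_3\to0$ as $s\to\pm\infty$, and the same holds for $A_3\le\sqrt{V_3}$. Together with $\chi_T\le\sqrt{\chi_F}$, this proves the uniform convergence in (a) and the statement on $\chi_T^{\max}$.

For $\Delta<0$, Eqs. (12) and (13) give $\limsup4|\Delta|U\chi_F\le1/2$ whenever $|s|\to\infty$. The same bound then holds for $V_2$ at infinity. Suppose that $V_2\le1/2$ everywhere. Then $\ln\int_0^\infty y^{-1/2}e^{sy-y^2}dy-s^2/4$ would be concave. But this function equals $\frac12\ln(2\pi/s)+o(1)$ as $s\to\infty$, which is impossible for a concave function. So the maximum lies in the window, and (b) follows.

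*Step 3: uniqueness of the resonant peak.* Write $V=V_3$. Its derivative is the third central moment of $y$.

For $s\le3/4$ the density is decreasing, because $1/(2y)+y^2/4\ge3/4$. By Khintchine's representation, $y=\Theta R$ with $\Theta$ uniform on $(0,1)$ and $R>0$ independent of $\Theta$. Hence $V'=\frac14\mathbb E[R(R-\mathbb ER)^2]>0$.

For $s\ge3/4$, put $f=Z'/Z$ and $q=4/(\pi Z)^2$. The Airy equation and the Wronskian $1/\pi$ give

$$2V=q+4s-f^2,\qquad q'=-2fq,\qquad V'=2-f(V+q).$$

At a zero of $V'$ these imply

$$f^2+\frac4f=4s+3q,\qquad V''=\frac2{f^2}\big[q(f+f^4)-2\big].$$

The Maclaurin series give $Z(3/4)=1.046\ldots$ and $Z'(3/4)=1.320\ldots$, so $q(3/4)<3/8$ and $f(3/4)>5/4$. Since $f$ increases, $q\le\frac38e^{-5\tau/2}$, where $\tau=s-3/4$.

The arithmetic-geometric mean inequality gives $7f+16/f^2>17$, and so $(f^2+4/f)^2\ge f^4+f+17$. At a zero of $V'$, therefore,

$$q(f+f^4)\le q\big[(4s+3q)^2-17\big]\le\tfrac38e^{-5\tau/2}\big(0.02+24\tau+16\tau^2\big)<1.9 .$$

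Every critical point of $V$ is thus a strict local maximum, so there is only one. Equation (10) follows from uniform convergence.

*Step 4: positive detuning.* By Eq. (6), $\Phi(m)=S_G(Um)/U+O(U)$. The only possible local maxima of $S_G$ on $[0,\infty)$ are $0$ and $r_+$. The value $S_G(r_+)$ has derivative $r_+$ with respect to $\ln G^2$. It is negative at $G=\gamma$ and positive at $G^2=\gamma^2+4\Delta^2$. This determines $G_1$ uniquely.

Take $G=G_1e^{sU/2r_1}$ and put $\kappa=G_1^2/(\gamma^2+4\Delta^2)<1$. By dominated convergence, the weight near $Um=0$ tends to $\sum_mw_m\kappa^m=(1-\kappa)^{-1/2}$. By Laplace's method, the weight near $Um=r_1$ tends to $G_1e^s/(2\sqrt{r_1(r_1-\Delta)})$. The remaining weight is exponentially small. Thus $Um$ converges, with all moments, to a variable that equals $r_1$ with probability $\theta$ and is zero otherwise, where

$$B=\frac{G_1}2\sqrt{\frac{1-\kappa}{r_1(r_1-\Delta)}}.\tag{14}$$

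If $|s|\to\infty$, one of the two maxima dominates and $\mathrm{Var}(Um)\to0$. Since $\bar n=O(1/U)$, Eq. (8) proves (c). ∎

The Airy series give $s_*\approx1.358$ and $V_3(s_*)\approx1.021$. On resonance, then,

$$\chi_F^{\max}\approx0.161\,\gamma^{-2/3}U^{-4/3},\qquad G_{\rm peak}\approx\gamma+1.71\,\gamma^{1/3}U^{2/3}.$$

The peak converges exactly to the mean-field threshold $G=\gamma$ [6], but not linearly in $U$. A tangent to this curve at $U\approx0.02\gamma$ meets the axis $U=0$ at $1.04\gamma$. A linear extrapolation from such nonlinearities therefore produces the offset seen in Ref. [2].

Part (c) places the peak at the first-order boundary of the exact solution. An approximate instanton expression for that boundary was given in Ref. [15].

The method also applies to frequency estimation.

**Corollary 5.** *In the window of Theorem 4(b), the fidelity susceptibility with respect to $\Delta$ satisfies $U\chi_F^{(\Delta)}\to4|\Delta|V_2(s)/G_c^2$.*

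*Proof.* Up to an $m$-independent term, Eq. (4) gives $\partial_\Delta\ln C_m=\zeta m+e_m$, with $\zeta=-1/(\Delta+i\gamma/2)$ and $|e_m|\le2Um^2/\gamma^2$. By Step 1, $\|e_{\hat m}\Psi\|=O(1)$.

The real part of $\zeta$ contributes $\mathrm{Re}\,\zeta\cdot G\partial_G\rho$ to $\partial_\Delta\rho$. The vector $i\hat n_b\Psi$ contributes nothing after the partial trace, so $i\hat m\Psi$ may be replaced by $i\hat d\,\Psi$. Equation (2) and the seminorm property give

$$\sqrt{\chi_F^{(\Delta)}}=G\,\mathrm{Re}\,\zeta\,\sqrt{\chi_F}+O(1+\sqrt{\bar n}).$$

The first term is of order $U^{-1/2}$ and the error is $O(U^{-1/4})$. Inserting $\mathrm{Re}\,\zeta=4|\Delta|/G_c^2$ completes the proof. ∎

Reference [7] works at $\Delta=-\gamma/2$, with damping $\Gamma=\gamma/2$ and Kerr constant $K=U/2$. There the quantum Fisher information in the window peaks at $v_*/(K\Gamma)$. The power series of the defining integral gives $v_*\approx0.552$, near $s=3.9$. This matches the coefficient $0.55$ that Ref. [7] fitted for homodyne detection, which it found to be nearly optimal.

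### C. Kerr lattices

We now place Eq. (3) on a periodic cubic lattice in $D\ge3$ dimensions, with $N=L^D$, $L$ odd and $U=u/N$. The drive is $\Lambda_{ii}=1-\epsilon$ on sites and $\Lambda_{ij}=\epsilon/2D$ on bonds, with $0<\epsilon<1/2$. Thus

$$\lambda_k=1-\frac\epsilon D\sum_{i=1}^D(1-\cos k_i).$$

Equation (5) now resembles a mean-field Bose gas, and we separate the zero mode as is usual for that problem. Write $x=X_0$ and $Y=\sum_{k\ne0}X_k$. Let $\mathsf P_0$ be the law under which the $X_k$, $k\neq0$, are independent with weights $w_{X_k}\lambda_k^{2X_k}$. Under $\mathsf P_0$,

$$\mathbb E_0X_k=\frac{\nu_k}2,\qquad\mathrm{Var}_0X_k=\frac{\nu_k(1+\nu_k)}2,\qquad\nu_k=\frac{\lambda_k^2}{1-\lambda_k^2}\le\frac C{|k|^2}.$$

The mean $\bar Y=\mathbb E_0Y$ satisfies $\bar Y/N\to\varrho_c=\int\frac{d^Dk}{(2\pi)^D}\frac{\nu_k}2<\infty$. The variance of $Y$ is $O(L^4)$ for $D=3$ and $O(N\ln N)$ for $D\ge4$. The true law is

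$$\mathsf P(x,Y)\propto w_x\,\mathsf P_0(Y)\,e^{\Phi(x+Y)}.\tag{15}$$

**Theorem 6.**

*(a) Let $\Delta<0$ and $u>0$. Put $G_c=\sqrt{\gamma^2+4(u\varrho_c-\Delta)^2}$ and $\varrho(G)=(\Delta+\frac12\sqrt{G^2-\gamma^2})/u$. The condensate density has the limit*

$$\frac{\langle a_{k=0}^\dagger a_{k=0}\rangle}{N}\to\begin{cases}0,&G\le G_c,\\ \varrho(G)-\varrho_c,&G>G_c,\end{cases}$$

*so a continuous transition occurs at $G_c$. Nevertheless, $\chi_F\le CN$ and $\chi_T\le C\sqrt N$ uniformly on every compact interval of positive $G$.*

*(b) There is $u_0(D,\epsilon)>0$ such that the following holds for $0<u\le u_0\gamma$. Tune the detuning to $\Delta=u\bar Y/N$, and put $M=(\gamma N/4u)^{2/3}$ and $G=\gamma e^{s/2M}$. Locally uniformly in $s$, the quantities $\gamma^2\chi_F/M^2$ and $\gamma\chi_T/M$ converge to the variance and mean absolute deviation of $z=y+W$ under the law*

$$\propto\ y^{-1/2}e^{sz-z^3/12}\,dy\;\mathbb P(dW),\qquad y>0 .$$

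*For $D\ge4$, $W=0$ and the limits are $V_3$ and $A_3$. For $D=3$,*

$$W=\frac{3}{8\pi^2\epsilon}\Big(\frac{4u}\gamma\Big)^{2/3}\sum_{\mathbf n\in\mathbb Z^3\setminus\{0\}}\frac{\xi_{\mathbf n}^2-1}{|\mathbf n|^2},$$

*with independent standard Gaussians $\xi_{\mathbf n}$. In particular, $\chi_F\propto N^{4/3}$ and $\chi_T\propto N^{2/3}$.*

*Proof of (a).* Let $\mathsf Q(x,Y)\propto\mathsf P_0(Y)e^{\Phi(x+Y)}$. For odd $L$ the nonzero modes come in pairs $\pm k$, and $X_k+X_{-k}$ is geometric. Convolution preserves log-concavity, so $\mathsf P_0(Y)$ is log-concave. So is $e^\Phi$, because $\Delta<0$. The $x$ marginal of $\mathsf Q$ is therefore log-concave, and Eq. (9) applies. The $m$ marginal,

$$\mathsf Q(m)\propto\mathsf P_0(Y\le m)\,e^{\Phi(m)},$$

is log-concave as well.

For a large constant $C_1$ and $m\ge C_1N$, we have $\mathsf P_0(Y\le m)\ge1/2$ and $\varphi(m+\frac12)<-\ln2$. The mode $m_0$ is thus at most $C_1N+1$. On $[0,2C_1N]$ we have $\varphi'\le-c/N$, so the second differences of $\ln\mathsf Q(m)$ are at most $-c/N$ there.

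Lemma 2(i) then applies with $h=O(\sqrt N)$ and gives $\mathbb E_{\mathsf Q}|m-m_0|^6\le CN^3$. By Eq. (9), $\mathrm{Var}\,m\le CN$. Theorem 1 and $\chi_T\le\sqrt{\chi_F}$ give the two bounds.

For the condensate, note that $\langle a_{k=0}^\dagger a_{k=0}\rangle=\mathbb E_{\mathsf P}x$. The moments of $x/N$ are bounded. By Eq. (9), it suffices to prove that $x/N$ converges in $\mathsf Q$-probability. Under $\mathsf P_0$ we have $Y/N\to\varrho_c$ in probability. Also, $\Phi(m)/N$ converges to a strictly concave function of $m/N$.

If $G>G_c$, this function is maximal at $\varrho(G)>\varrho_c$, near which $\mathsf P_0(Y\le m)\to1$. So $m/N\to\varrho(G)$. Given $m$, the law of $Y$ is $\mathsf P_0(\,\cdot\,|Y\le m)$, and hence $Y/N\to\varrho_c$.

If $G\le G_c$, the function decreases beyond $\varrho_c$. Comparison with $m\approx(\varrho_c+\delta/2)N$ shows that $\mathsf Q(m>(\varrho_c+\delta)N)\to0$ for every $\delta>0$. By log-concavity, $\mathsf P_0(Y\le m-t)/\mathsf P_0(Y\le m)$ increases with $m$. For all $m\le(\varrho_c+\delta)N$, therefore,

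$$\mathsf Q(x\ge2\delta N\,|\,m)\le\frac{\mathsf P_0(Y\le(\varrho_c-\delta)N)}{\mathsf P_0(Y\le(\varrho_c+\delta)N)}\to0 .$$

Thus $x/N\to0$. ∎

*Proof of (b).* Put $W_N=(Y-\bar Y)/M$ and $z=x/M+W_N$. By Eq. (6), $\Phi(m)=\text{const}+sz-I_M(z)+O(U)$, with $I_M$ from Eq. (11).

We first find the limit of $W_N$ under $\mathsf P_0$. For $D\ge4$ its variance tends to zero. For $D=3$ and fixed $\mathbf n$, put $k=2\pi\mathbf n/L$. Then $\nu_k/L^2\to3/(4\pi^2\epsilon|\mathbf n|^2)$, and $X_k/\nu_k\to\xi_{\mathbf n}^2/2$ in law. The modes with $|\mathbf n|>R$ contribute variance $O(1/R)$ to $W_N$, uniformly in $L$. So $W_N\to W$ in law.

The weight $e^{-I_M(z)}$ grows for negative $z$, so we need a bound on the lower tail of $Y$. For $t>0$ and $X\ge0$,

$$\ln\mathbb Ee^{-t(X-\mathbb EX)}\le\min\big(t\,\mathbb EX,\ t^2\,\mathbb EX^2/2\big).$$

At most $CNr^3$ nonzero momenta satisfy $|k|\le r$. Summing over modes gives

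$$\ln\mathbb E_0e^{-t(Y-\bar Y)}\le CN\int_0^\infty\min\Big(\frac t{r^2},\frac{t^2}{r^4}\Big)r^2\,dr=2CNt^{3/2}.$$

Chernoff's bound now yields $\mathsf P_0(W_N\le-r)\le\exp(-c\gamma^2r^3/u^2)$, with $c=c(D,\epsilon)>0$. Choose $u_0$ so that this is at most $e^{-r^3/3}$.

Let $g$ be continuous and polynomially bounded, and let $s$ be bounded. Write $z_-=\max(-z,0)$. The function $I_M$ is superlinear for $z\ge0$, and $-I_M(z)\le|z|^3/12$ for $z<0$. Hence

$$|g(z)|\,e^{sz-I_M(z)}\le Ce^{-|z|}e^{z_-^3/6}.$$

Since $z\ge W_N$ and $w_x\le(1+x)^{-1/2}$, the sum

$$M^{-1/2}\sum_xw_x\,g(z)\,e^{sz-I_M(z)}$$

is bounded in modulus by $C\exp[(W_N)_-^3/6]$. By the tail estimate, this bound is uniformly integrable. The sum also converges, locally uniformly in the value of $W_N$, to $\pi^{-1/2}\int_0^\infty y^{-1/2}g(z)e^{sz-z^3/12}dy$ with $z=y+W_N$.

By Eq. (15), $z$ therefore converges to the stated law with all moments. Finally $\bar n=O(N)=o(M^2)$, so the errors in Eq. (8) are negligible. ∎

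Part (a) shows that a continuous dissipative transition with long-range order need not produce a superextensive peak in $\chi_F$. In part (b), the scaling functions for $D\ge4$ are those of a single oscillator. For $D=3$ the nonzero modes survive the limit, and the limiting law depends on the coupling. The sum of squared Gaussians in $W$ is of the type known from condensate fluctuations in the ideal Bose gas [16].

## IV. SUMMARY

We have shown that the steady-state susceptibilities of pair-driven Kerr systems are fixed by photon statistics, with error terms that hold at every size and parameter value. For one oscillator, this gives the scaling functions and the peak of $\chi_F$ at all detunings. It replaces the numerical extrapolation of Ref. [2] by Eq. (10) and identifies the constant fitted in Ref. [7]. On lattices, it gives one family of continuous transitions with $\chi_F=O(N)$ and a tuned point with $\chi_F\propto N^{4/3}$.

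The proofs rely on the exact solution, so they require zero-temperature loss and, on lattices, a global interaction. For the XYZ model we have obtained only an exact value at one point and the resulting extensive lower bound. Its critical exponents remain open, as does the extension of Theorem 1 to on-site interactions.
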